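# A short proof of the Thom–Sebastiani and duality theorems for matrix factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Preygel's Thom–Sebastiani theorem in its full $k[\beta]$-linear form, for orbifolds, arbitrary potentials and arbitrary supports. Full faithfulness follows from the ordinary Künneth formula and Nakayama's lemma. Essential surjectivity follows from one lemma about ordinary quasi-coherent sheaves. We then deduce Preygel's theorems on duality and functor categories, including the formulas for the identity and the trace. No descent theory or duality theory for ind-coherent sheaves is used.

## 1. Introduction

Let $k$ be a field of characteristic zero. Gradings are cohomological. Put $R=k[\beta]$ with $\deg\beta=2$, and $K=k[\beta^{\pm1}]$. In [P] these graded rings are written $k[[\beta]]$ and $k((\beta))$.

A *stack* is a separated Deligne–Mumford stack of finite type over $k$. An *LG pair* $(M,f)$ is a smooth stack $M$ with a function $f$, which need not be flat. Write $(f\boxplus g)(x,y)=f(x)+g(y)$, and let $\operatorname{cval}(f)$ be the finite set of critical values of $f$.

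For a closed set $Z\subset f^{-1}(0)$, let $\mathcal C_Z(M,f)$ be the $R$-linear category of bounded coherent complexes on the derived zero fibre $M_0$ that are supported on $Z$. This is Preygel's $\mathrm{PreMF}_Z(M,f)$; the definition is recalled in §2. Put
$$\mathrm{MF}_Z(M,f)=\mathcal C_Z(M,f)\otimes_RK .$$
We omit $Z$ when $Z=f^{-1}(0)$. A superscript $\infty$ denotes Ind-completion.

### The theorems

Let $(M,f)$ and $(N,g)$ be LG pairs, and let $Z\subset f^{-1}(0)$ and $W\subset g^{-1}(0)$ be closed. The main theorem of [P] is the following.

**Theorem A** (Thom–Sebastiani; [P, Theorem 4.1.3]). *Exterior product induces the following equivalences, and hence equivalences of their Ind-completions. The first is $R$-linear and the others are $K$-linear.*

1. $\mathcal C_Z(M,f)\otimes_R\mathcal C_W(N,g)\simeq\mathcal C_{Z\times W}(M\times N,f\boxplus g)$.
2. $\mathrm{MF}_Z(M,f)\otimes_K\mathrm{MF}_W(N,g)\simeq\mathrm{MF}_{Z\times W}(M\times N,f\boxplus g)$.
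3. $\bigoplus_{\lambda}\mathrm{MF}(M,f+\lambda)\otimes_K\mathrm{MF}(N,g-\lambda)\simeq\mathrm{MF}(M\times N,f\boxplus g)$, *where $\lambda$ runs over $-\operatorname{cval}(f)\cap\operatorname{cval}(g)$.*

We also prove its companion. Let $\omega=\Omega_M^m[m]$ with $m=\dim M$. Let $\Delta$ be the diagonal of $M$, and let $\Gamma_Z$ denote local cohomology.

**Theorem B** (Duality and functors; [P, Theorems 4.2.2 and 4.2.3]).

1. *Grothendieck duality on $M_0$ lifts to an $R$-linear equivalence $\mathbb D:\mathcal C_Z(M,f)^{\rm op}\simeq\mathcal C_Z(M,-f)$. Thus $\mathcal C^\infty_Z(M,f)$ is dualizable, with dual $\mathcal C^\infty_Z(M,-f)$.*
2. *There is an $R$-linear equivalence*
$$\operatorname{Fun}^L_R\big(\mathcal C^\infty_Z(M,f),\mathcal C^\infty_W(N,g)\big)\simeq\mathcal C^\infty_{Z\times W}(M\times N,-f\boxplus g).$$
3. *If $(N,g,W)=(M,f,Z)$, the identity functor corresponds to $\Delta_*\Gamma_Z\omega$. The trace corresponds to $\operatorname{Hom}(\Delta_*\mathcal O_M,-)$, computed without support conditions.*
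4. *Statements 1–3 hold for $\mathrm{MF}$ over $K$. Moreover,*
$$\bigoplus_{\lambda\in\operatorname{cval}(f)\cap\operatorname{cval}(g)}\operatorname{Fun}^L_K\big(\mathrm{MF}^\infty(M,f-\lambda),\mathrm{MF}^\infty(N,g-\lambda)\big)\simeq\mathrm{MF}^\infty(M\times N,-f\boxplus g).$$
*If $(N,g)=(M,f)$, the sum of the identities corresponds to $\Delta_*\omega$, and the sum of the traces to $\operatorname{Hom}(\Delta_*\mathcal O_M,-)$.*

As in [P], the direct sums are written as if each $\lambda$ lay in $k$. Otherwise the summand at $\lambda$ must be formed over $k(\lambda)$. This case is treated in §7.

### Earlier proofs

Dyckerhoff [D] treated isolated singularities. For smooth varieties, Lin and Pomerleano [LP] described the $2$-periodic functor category independently of [P], using results of Rouquier and Orlov to find generators. Lunts and Schnürer [LS] proved a $2$-periodic Thom–Sebastiani theorem for smooth varieties. Equivariant versions are in [BFK]. These works do not cover Theorem A(1).

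To my knowledge, Preygel's is the only proof in the generality above. The recent extension to coherent factorizations by Kundu and Sreedhar [KS] adapts it. The proof rests on the equivalence
$$\operatorname{DCoh}(M_0)\otimes_k\operatorname{DCoh}(N_0)\simeq\operatorname{DCoh}(M_0\times N_0)$$
for singular derived stacks, which is established in the two appendices of [P]. See also [L], [G] and [DG] for this equivalence.

### What is new

The contribution is the proof, which does not pass through that equivalence. The proof of Theorem A(1) consists of §3 and §4.

| Step | In [P] | Here |
|---|---|---|
| Morphisms | Künneth formula on singular derived stacks, a change of variables in $k[\beta_M,\beta_N]$, and specialization of one variable | Künneth formula on the smooth stack $M\times N$, and Nakayama's lemma |
| Generation | Étale descent for ind-coherent sheaves, localization sequences, the tensor product theorem for perfect complexes, and induction on both factors | Lemma 3, on ordinary sheaves, by induction on one factor |
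| Removing supports | Comparison with singularity categories, and a diagram of Verdier quotients | A single relation $s^a\beta^n=0$ |
| Identity kernel | Duality and base change for ind-coherent sheaves on derived stacks | The adjunction $\Delta^*\dashv\Delta_*$ |

The hypothesis in [P] that $M$ and $N$ are perfect stacks is not needed.

Several ingredients are known. The Koszul model of §2 appears in [P] and [BRTV]. Lemma 1 appears in [P], and is essentially the change-of-rings sequence for the operators of Gulliksen and Eisenbud [Gu, E]; we prove it directly. Comparing generators and their morphisms is also the strategy of [D, LP]. Dévissage by generic smoothness goes back to Rouquier [Ro] and Lunts [L], and stratification by quotient stacks is the method of [DG]. The retract argument in §5 is a form of Orlov's [O]. I have not found Lemma 3 in the literature. From [P] we use only definitions.

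## 2. Definitions and standard facts

Categories of complexes are idempotent-complete stable $\infty$-categories, and functors between them are derived. "Generate" means generate under shifts, cones and direct summands.

### The categories

The derived zero fibre is $M_0=\operatorname{Spec}_MA_f$, where
$$A_f=\mathcal O_M[\epsilon],\qquad \deg\epsilon=-1,\qquad d\epsilon=f .$$
So an object of $\mathcal C(M,f)$ is a complex $E$ of $\mathcal O_M$-modules on the étale site, with bounded coherent cohomology, together with an $\mathcal O_M$-linear operator $h$ of degree $-1$ such that
$$h^2=0,\qquad dh+hd=f .$$
Quasi-isomorphisms are inverted. The usual truncations give a bounded t-structure. Its heart consists of the coherent sheaves killed by $f$, with $h=0$. Since $M$ is smooth, forgetting $h$ gives a perfect complex $\underline E$ on $M$.

Dg $A_f$-modules have K-flat and K-injective resolutions [St]. These remain K-flat and K-injective over $\mathcal O_M$, because $A_f$ is a finite complex of free modules.

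### Tensor products

The operator $h\otimes1+1\otimes h$ on $E\otimes_{\mathcal O_M}F$ defines a product
$$\otimes:\mathcal C(M,f)\times\mathcal C(M,f')\to\mathcal C(M,f+f').$$
It makes $\mathcal C(M)=\bigoplus_f\mathcal C(M,f)$ symmetric monoidal. Pullback and forgetting $h$ are symmetric monoidal functors, and they commute with each other. All of this holds at the level of complexes for K-flat modules, and therefore passes to the localizations.

The category $\mathcal C(\mathrm{pt},0)$ consists of the dg modules over $\Lambda=k[\epsilon]$ with finite-dimensional cohomology. It is generated by its unit $k$. The commutative algebra $\operatorname{RHom}_\Lambda(k,k)$ has cohomology freely generated by a class of degree $2$, so it is equivalent to $R$. Hence $\mathcal C(\mathrm{pt},0)=\operatorname{Perf}(R)$ as symmetric monoidal categories [HA, 7.1.2.7].

Pullback along $M\to\mathrm{pt}$ now makes each $\mathcal C_Z(M,f)$ an $R$-linear category. It also makes $\otimes$, and the exterior product
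$$E\boxtimes F=p_1^*E\otimes p_2^*F,$$
into $R$-bilinear functors. We write $\operatorname{Hom}(E,F)$ for the dg $R$-module of morphisms.

These are Preygel's definitions in coordinates. His map $\ell:M_0\times N_0\to(M\times N)_0$ adds the two null-homotopies, so it is given by $\epsilon\mapsto\epsilon\otimes1+1\otimes\epsilon$. Thus his $\ell_*(E\boxtimes F)$ is our $E\boxtimes F$. His $R$-linear structure, the action of $\operatorname{Spec}\Lambda$ by "pointwise addition", is the case $N=\mathrm{pt}$.

### Facts used without proof

We use two formal facts of Morita theory [T, HA]. Let $\mathcal A$ and $\mathcal B$ be small $R$-linear categories.

- **(M1)** The objects $a\otimes b$ generate $\mathcal A\otimes_R\mathcal B$, and $\operatorname{Hom}(a\otimes b,a'\otimes b')=\operatorname{Hom}(a,a')\otimes_R\operatorname{Hom}(b,b')$.
- **(M2)** The category $\operatorname{Ind}\mathcal A$ has dual $\operatorname{Ind}(\mathcal A^{\rm op})$, and $\operatorname{Fun}^L_R(\operatorname{Ind}\mathcal A,\operatorname{Ind}\mathcal B)=\operatorname{Ind}(\mathcal A^{\rm op}\otimes_R\mathcal B)$. For $\mathcal A=\mathcal B$, the identity is the object representing the bimodule $a\otimes b\mapsto\operatorname{Hom}(b,a)$. The trace is the colimit-preserving functor $a\otimes b\mapsto\operatorname{Hom}(a,b)$.

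We also use five classical facts about stacks. Only the first three are needed for Theorem A(1) and A(2).

- **(F1)** Every quasi-coherent sheaf is the filtered union of its coherent subsheaves [LMB, 15.4]. Thus $\operatorname{QCoh}=\operatorname{Ind}(\operatorname{Coh})$ for the abelian categories.
- **(F2)** A nonempty stack has a nonempty open substack $[U/H]$, with $U$ an affine scheme and $H$ a finite group [LMB, 6.1.1].
- **(F3)** For bounded coherent complexes $P$ and $Q$, one has $R\Gamma(M,P)\otimes_kR\Gamma(N,Q)\simeq R\Gamma(M\times N,P\boxtimes Q)$. (Reduce to sheaves and use the Čech complexes of affine étale atlases.)
- **(F4)** A stack has finite cohomological dimension for quasi-coherent sheaves. (Pushforward to the coarse space is exact [AV, 2.3.4].)
- **(F5)** For smooth $M$, one has $R\mathcal Hom(\Delta_*\mathcal O_M,\omega\boxtimes\omega)\simeq\Delta_*\omega$. (Étale locally on $M\times M$, the finite map $\Delta$ is a disjoint union of regular embeddings, and this is the fundamental local isomorphism [H, III.7].)

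## 3. Full faithfulness

We use Nakayama's lemma in the following form: *a map of cohomologically bounded below dg $R$-modules is an equivalence if it becomes one after applying $k\otimes_R-$.* Indeed, $\beta$ then acts bijectively on the cohomology of the cone. That cohomology vanishes in low degrees, so it vanishes in all degrees.

On $\mathcal C(\mathrm{pt},0)=\operatorname{Perf}(R)$, forgetting $h$ is symmetric monoidal, so it is base change along the augmentation $R\to k$. Hence $E\mapsto\underline E$ is an $R$-linear functor, where $R$ acts on $\operatorname{Perf}(M)$ through $k$.

**Lemma 1.** *For $E,F\in\mathcal C(M,f)$, the complex $\operatorname{Hom}(E,F)$ is bounded below, and forgetting $h$ induces an equivalence*
$$k\otimes_R\operatorname{Hom}(E,F)\xrightarrow{\ \sim\ }\operatorname{RHom}_M(\underline E,\underline F).$$

*Proof.* Boundedness follows from the bounded t-structure.

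Let $\Lambda^*$ be the $\Lambda$-module with basis $e_0,e_1$ in degrees $0,1$, with $d=0$ and $he_1=e_0$. It is the linear dual of $\Lambda$, so $\operatorname{RHom}_\Lambda(k,\Lambda^*)=k$. Thus $\Lambda^*$ corresponds to the $R$-module $k$, and
$$k\otimes_R\operatorname{Hom}(E,F)=\operatorname{Hom}(E,\Lambda^*\otimes F).$$
The multiplication $k\otimes_Rk\to k$ is the projection of $\underline{\Lambda^*}$ onto $ke_0$. So the map in the lemma forgets $h$ and takes the $e_0$-component.

Every graded $\mathcal O_M$-linear map $\phi:E\to F$ is the $e_0$-component of exactly one $A_f$-linear map $E\to\Lambda^*\otimes F$, namely
$$e_0\otimes\phi-e_1\otimes[h,\phi].$$
So taking the $e_0$-component is an isomorphism of underived Hom complexes, for every $A_f$-module $E$. Choose $F$ to be K-injective. The isomorphism shows that $\Lambda^*\otimes F$ is K-injective too, so both sides compute derived Hom. ∎

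**Proposition 2.** *The functor of Theorem A(1) is fully faithful.*

*Proof.* By (M1), it suffices to show that
$$\kappa:\operatorname{Hom}(E,E')\otimes_R\operatorname{Hom}(F,F')\to\operatorname{Hom}(E\boxtimes F,E'\boxtimes F')$$
is an equivalence. Both sides are bounded below. For the source, note that $P\otimes_RQ$ is the cone of $\beta\otimes1-1\otimes\beta:(P\otimes_kQ)[-2]\to P\otimes_kQ$.

Forgetting $h$ commutes with $\boxtimes$. So Lemma 1 identifies $k\otimes_R\kappa$ with the Künneth map
$$\operatorname{RHom}_M(\underline E,\underline E')\otimes_k\operatorname{RHom}_N(\underline F,\underline F')\to\operatorname{RHom}_{M\times N}(\underline E\boxtimes\underline F,\underline E'\boxtimes\underline F').$$
All these complexes are perfect, so this map is an equivalence by (F3). Apply Nakayama's lemma. ∎

## 4. Generation

The next lemma concerns ordinary sheaves, and nothing in it is derived.

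**Lemma 3.** *Let $X$ and $Y$ be stacks. Let $\mathcal S$ be an isomorphism-closed class of quasi-coherent sheaves on $X\times Y$ such that:*

- *(a) $\mathcal S$ contains $P\boxtimes Q$ for all coherent $P$ on $X$ and $Q$ on $Y$;*
- *(b) $\mathcal S$ is closed under filtered colimits;*
- *(c) if two terms of a short exact sequence lie in $\mathcal S$, so does the third.*

*Then $\mathcal S$ contains every quasi-coherent sheaf.*

*Proof.* By (F1) and (b), condition (a) extends to quasi-coherent $P$ and $Q$. The class $\mathcal S$ is closed under direct summands, since the image of an idempotent $e$ is the colimit of $F\xrightarrow{e}F\xrightarrow{e}\cdots$.

Use Noetherian induction on $X$, the empty case being trivial. For a closed substack $X'\subsetneq X$, the sheaves on $X'\times Y$ whose pushforward lies in $\mathcal S$ satisfy (a)–(c). So we may assume that $\mathcal S$ contains every sheaf killed by a nonzero ideal $I\subset\mathcal O_X$. By (c), it then contains every sheaf killed by a power of such an ideal. If $X$ is not reduced, take $I$ to be the nilradical, and we are done.

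Suppose $X$ is reduced. By (F2), choose a nonempty open substack $X^\circ=[U/H]$ with $U=\operatorname{Spec}A$. As $A$ is reduced, $A[1/a]$ is smooth for some nonzerodivisor $a$. After inverting the product of the $H$-translates of $a$, we may assume that $A$ is smooth. Write $j:X^\circ\to X$ and $u:U\to X$ for the natural maps, and also for their products with $Y$.

Let $F$ be a quasi-coherent sheaf on $X\times Y$. The kernel and cokernel of $F\to j_*j^*F$ vanish on $X^\circ\times Y$. Each of their coherent subsheaves is therefore killed by a power of the ideal of $X\setminus X^\circ$. So the kernel and cokernel lie in $\mathcal S$, and by (c) it suffices to show that $j_*j^*F\in\mathcal S$. By averaging, $j_*j^*F=(u_*u^*F)^H$ is a direct summand of $u_*u^*F$. Hence it suffices to show that $u_*G\in\mathcal S$ for every quasi-coherent $G$ on $U\times Y$.

Regard $G$ as a quasi-coherent sheaf $\bar G$ on $Y$ with an action of $A$. The ring $A\otimes_kA$ is regular, so the bimodule $A$ has a finite resolution $P_\bullet\to A$ by finitely generated projective bimodules. This resolution splits as a complex of right $A$-modules. Hence $P_\bullet\otimes_AG$ is a finite resolution of $G$. Its terms are summands of finite sums of copies of
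$$A\otimes_kG=\mathcal O_U\boxtimes\bar G .$$

The map $u$ is affine, because $U$ is affine and $X$ is separated. So $u_*$ is exact, and $u_*G$ has a finite resolution by summands of finite sums of copies of $u_*\mathcal O_U\boxtimes\bar G$. These lie in $\mathcal S$, so $u_*G\in\mathcal S$ by (c). ∎

**Proof of Theorem A(1).** Put $\mathcal D=\mathcal C_{Z\times W}(M\times N,f\boxplus g)$. By Proposition 2, the essential image of our functor is a thick subcategory $\mathcal T\subset\mathcal D$. We must show that $\mathcal T=\mathcal D$.

Give $Z$ and $W$ their reduced structures, so that $f|_Z=0$ and $g|_W=0$. Coherent sheaves on $Z$, on $W$ and on $Z\times W$ then lie in the hearts of $\mathcal C_Z(M,f)$, $\mathcal C_W(N,g)$ and $\mathcal D$, respectively. Those on $Z\times W$ generate $\mathcal D$: use truncations, and filter each cohomology sheaf by powers of the ideal of $Z\times W$.

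By (F1), the functor $\operatorname{Coh}(Z\times W)\to\mathcal D$ extends to a functor
$$\iota:\operatorname{QCoh}(Z\times W)\to\operatorname{Ind}\mathcal D$$
that preserves filtered colimits. Every short exact sequence is a filtered union of short exact sequences of coherent sheaves, one for each coherent subsheaf of its middle term. So $\iota$ takes short exact sequences to cofibre sequences.

It follows that $\mathcal S=\{F:\iota F\in\operatorname{Ind}\mathcal T\}$ satisfies (b) and (c). It satisfies (a) because exterior product over a field is exact, so the sheaf $P\boxtimes Q$ is the image of $P\otimes Q$ under our functor. By Lemma 3, every coherent sheaf on $Z\times W$ lies in $\operatorname{Ind}\mathcal T$. Such a sheaf is compact in $\operatorname{Ind}\mathcal D$, so it is a retract of an object of $\mathcal T$. Hence $\mathcal T=\mathcal D$. ∎

**Proof of Theorem A(2).** Apply the symmetric monoidal functor $-\otimes_RK$ to part 1. ∎

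## 5. Removing the support condition

**Proof of Theorem A(3).** Put $w=f\boxplus g$ and $\Sigma=-\operatorname{cval}(f)\cap\operatorname{cval}(g)$. Choose $p\in k[t]$ with zero set $\Sigma$, and regard $s=p(g)$ as a function on $M\times N$. Then
$$S:=\{w=s=0\}=\bigsqcup_{\lambda\in\Sigma}S_\lambda,\qquad S_\lambda=\{w=0,\ g=\lambda\}.$$
At a critical point of $w$, both $df$ and $dg$ vanish. So all critical points with $w=0$ lie in $S$. Hence the derived zero fibre of $w$ in the open substack $\{s\ne0\}$ is an ordinary smooth stack $V$.

Let $E\in\mathcal C(M\times N,w)$. Restriction gives an equivalence
$$\operatorname{Hom}(E,E)[1/s]\simeq\operatorname{RHom}_V(E|_V,E|_V).$$
Indeed, by Lemma 1 and Nakayama's lemma this reduces to the fact that coherent cohomology on $M\times N$ commutes with inverting $s$.

The right side is bounded, by (F4) and because $E|_V$ is perfect. Therefore
$$s^a\beta^n\cdot\mathrm{id}_E=0$$
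for some $a$ and $n$. In $\mathrm{MF}$ the element $\beta$ is invertible, so $s^a:E\to E$ is zero there. Thus $E$ is a direct summand in $\mathrm{MF}$ of the cone of $s^a$, which is supported on $S$.

It follows that the fully faithful functor $\mathrm{MF}_S\to\mathrm{MF}$ is an equivalence. Since the closed sets $S_\lambda$ are disjoint,
$$\mathrm{MF}(M\times N,w)=\bigoplus_{\lambda\in\Sigma}\mathrm{MF}_{S_\lambda}(M\times N,w).$$
For $\lambda\in k$ we have $S_\lambda=f^{-1}(-\lambda)\times g^{-1}(\lambda)$ and $w=(f+\lambda)\boxplus(g-\lambda)$. So part 2 identifies the summand. For $\lambda\notin k$, see §7. ∎

## 6. Duality and functors

We regard a perfect complex on $M$ as an object of $\mathcal C(M,0)$ by setting $h=0$. This is a symmetric monoidal functor.

**Proof of Theorem B(1) and B(2).** Let $E\in\mathcal C(M,f)$ and $F\in\mathcal C(M,f')$. The operator $\phi\mapsto[h,\phi]$ on $\mathcal Hom_{\mathcal O_M}(E,F)$ has square zero, and its commutator with $d$ is $f'-f$. The usual tensor–Hom adjunction respects these operators. So the derived $\mathcal Hom(E,F)\in\mathcal C(M,f'-f)$ is an internal Hom in $\mathcal C(M)$.

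Put $E^\vee=\mathcal Hom(E,\mathcal O_M)$. The canonical map $E^\vee\otimes F\to\mathcal Hom(E,F)$ is an equivalence, because it is one on the underlying perfect complexes. So every object of the $R$-linear symmetric monoidal category $\mathcal C(M)$ is dualizable. It follows formally that $E\mapsto E^\vee$ is an $R$-linear involutive anti-equivalence which commutes with $\otimes$ and with pullback.

Since $\omega$ is invertible,
$$\mathbb DE=E^\vee\otimes\omega$$
defines an $R$-linear equivalence $\mathcal C_Z(M,f)^{\rm op}\simeq\mathcal C_Z(M,-f)$. The dualizing complex of $M_0$ is $\mathcal Hom_{\mathcal O_M}(A_f,\omega)$, and
$$\mathcal Hom_{A_f}\big(E,\mathcal Hom_{\mathcal O_M}(A_f,\omega)\big)=\mathcal Hom_{\mathcal O_M}(E,\omega).$$
So $\mathbb D$ is Grothendieck duality, once $A_f$ is identified with $A_{-f}$ by $\epsilon\mapsto-\epsilon$. With (M2), this proves part 1.

By Theorem A(1), the functor $E\otimes F\mapsto\mathbb DE\boxtimes F$ is an equivalence
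$$\mathcal C_Z(M,f)^{\rm op}\otimes_R\mathcal C_W(N,g)\simeq\mathcal C_{Z\times W}(M\times N,-f\boxplus g).$$
Part 2 now follows from (M2). ∎

**Proof of Theorem B(3).** The map $\Delta$ is finite, and $-f\boxplus f$ pulls back to zero along it. So there is an $R$-linear adjunction
$$\Delta^*:\mathcal C(M\times M,-f\boxplus f)\rightleftarrows\mathcal C(M,0):\Delta_* ,$$
and likewise with $f$ replaced by $-f$. On complexes with $h=0$, our $\Delta_*$ is the functor $\overline\Delta_*$ of [P].

For $E,F\in\mathcal C_Z(M,f)$, the adjunction gives
$$\operatorname{Hom}(\mathbb DE\boxtimes F,\Delta_*\omega)=\operatorname{Hom}(E^\vee\otimes\omega\otimes F,\omega)=\operatorname{Hom}(F,E).\tag{6.1}$$

Next, $\mathbb D\Delta_*\mathcal O_M\simeq\Delta_*\omega$, where $\mathbb D$ now denotes duality on $M\times M$. Indeed, the underlying complexes agree by (F5). On each connected component of $M\times M$ they are concentrated in one degree, and an object of the heart is determined by its underlying sheaf. Applying $\mathbb D$, and then (6.1) for $-f$, we obtain
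$$\operatorname{Hom}(\Delta_*\mathcal O_M,\mathbb DE\boxtimes F)=\operatorname{Hom}(E\boxtimes\mathbb DF,\Delta_*\omega)=\operatorname{Hom}(E,F).\tag{6.2}$$

Both (6.1) and (6.2) are built from $R$-linear adjunctions and dualities, so they are equivalences of $R$-linear bimodules. By (M2), equation (6.2) is the formula for the trace.

To identify the identity functor, we must replace $\Delta_*\omega$ in (6.1) by an object supported on $Z\times Z$. Recall that $\Gamma_Z$ is right adjoint to the inclusion $\operatorname{Ind}\operatorname{Perf}_Z(M)\subset\operatorname{Ind}\operatorname{Perf}(M)$. Let $C$ be the cone of $\Gamma_Z\omega\to\omega$.

For $P\in\operatorname{Perf}_Z(M)$ we have $P\otimes C=0$, because $\operatorname{RHom}(Q,P\otimes C)=\operatorname{RHom}(Q\otimes P^\vee,C)=0$ for every perfect $Q$. Since sheaves generate $\mathcal C_Z(M,0)$, it follows that $P\otimes C=0$ in $\mathcal C^\infty(M,0)$ for all $P\in\mathcal C_Z(M,0)$. For such $P$ we get
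$$\operatorname{Hom}(P,C)=\operatorname{Hom}(\mathcal O_M,P^\vee\otimes C)=0 .$$

Taking $P=\mathbb DE\otimes F$ shows that (6.1) also holds with $\Delta_*\Gamma_Z\omega$ in place of $\Delta_*\omega$. This object lies in $\mathcal C^\infty_{Z\times Z}$. By (M2), it corresponds to the identity functor. ∎

**Proof of Theorem B(4).** Base change from $R$ to $K$ is symmetric monoidal. It therefore carries parts 1–3, and equations (6.1) and (6.2), over to $\mathrm{MF}$.

The direct sum formula follows from (M2), part 1, and Theorem A(3) applied to $-f$ and $g$. For $E,F\in\mathrm{MF}(M,f-\lambda)$, equation (6.1) says that the $\lambda$-component of $\Delta_*\omega$ is the identity. Equation (6.2) says that $\operatorname{Hom}(\Delta_*\mathcal O_M,-)$ restricts to the trace on that summand. ∎

## 7. Critical values outside $k$

This section is needed only if $k$ is not algebraically closed. In the notation of §5, let $\lambda\in\Sigma$ have residue field $k'$ and minimal polynomial $p_\lambda$. The summand at $\lambda$ in Theorem A(3) is formed over $k'$ and then pushed forward along the finite étale map $q:(M\times N)_{k'}\to M\times N$.

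Consider the closed substacks
$$S'=\{w=0,\ g=\lambda\}\subset(M\times N)_{k'},\qquad S_\lambda=\{w=0,\ p_\lambda(g)=0\}\subset M\times N .$$
By Theorem A(2) over $k'$, the summand is $\mathrm{MF}_{S'}$. It remains to show that $q_*:\mathcal C_{S'}\to\mathcal C_{S_\lambda}$ is an equivalence.

The map $q$ takes $S'$ isomorphically onto $S_\lambda$, and $S'$ is open and closed in $q^{-1}(S_\lambda)$. So the $S'$-component of $q^*$ is left adjoint to $q_*$. The unit and counit are isomorphisms on coherent sheaves on $S'\cong S_\lambda$. These sheaves generate both categories, so $q_*$ is an equivalence.

Finally, $q^*$ is both left and right adjoint to $q_*$, and it takes $\Delta_*\omega$ and $\Delta_*\mathcal O_M$ to their analogues over $k'$. Hence the proof of Theorem B(4) applies to these summands as well. ∎
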